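\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathcal{X}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{opt}}

\title{How to Nudge Your Way to the Median Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Har-Peled proved that, for a large class of shapes in constant dimension, the shape minimizing the sum of distances (or squared distances) to $n$ points can be $(1+\eps)$-approximated in $O(n+\poly(\log n,1/\eps))$ time, with high probability. We give a short proof of this theorem in its full generality, and the resulting algorithm is deterministic.

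The main step shrinks the input to polylogarithmic size by repeatedly moving input functions slightly toward one another. It uses only linear-time selection, rounding, and the triangle inequality.
\end{abstract}

\section{Introduction}

Suppose we are given $n$ points in the plane, and we want the circle whose total distance to them is smallest. This $L_1$ criterion tolerates stray points much better than the maximum distance does, but it is harder to optimize. The objective is not convex, and it involves $n$ square roots. The same is true for spheres and cylinders, and for the $L_2$ criterion, in which the distances are squared.

Har-Peled and Koltun \cite{HK05} approximated the best circle in roughly quadratic time. Har-Peled \cite[Theorem 6.1]{Har07} then solved all of these problems at once, with a Monte Carlo $(1+\eps)$-approximation algorithm that runs in $O(n+\poly(\log n,1/\eps))$ time. Most of his proof is a reduction to a small instance. It first shows that a few weighted levels in an arrangement of surfaces capture the objective. Random samples turn these into shallow levels. The shallow levels are approximated using a theorem of Har-Peled and Wang \cite{HW04}, which builds on the extent approximations of Agarwal et al.\ \cite{AHV04}. The outcome is a collection of surface patches, and the optimization is carried out separately in each prism that they define.

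A later route to small instances is sensitivity sampling \cite{LS10,FL11}. Varadarajan and Xiao \cite{VX12} bounded total sensitivity by repeatedly peeling off coresets for the maximum distance, and Xiao's thesis \cite{Xia12} treats circle fitting in this framework. See also Epstein and Feldman \cite{EF20} for a coreset for spheres. The sensitivity route has the merit of producing a small subset of the input. Its ingredients are a coreset for the maximum distance, the sensitivity bound, a bound on the dimension of a range space, and a sampling theorem. To recover Har-Peled's result from it, one must in addition estimate the sensitivities in linear time and solve the small instance.

\paragraph{Our results.}
We prove Har-Peled's theorem with a reduction that uses no levels, sampling, range spaces, or earlier coreset results. It is deterministic, so it also eliminates the possibility of an undetected failure, an issue raised in \cite[Section 4]{Har07}.

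Each input point is represented by a polynomial, such as its squared distance to the unknown center. We pair up polynomials and move one member of each pair a tiny part of the way toward the other. By the triangle inequality, this barely changes the price of any shape, \emph{whatever the pairing is}. Now fix one coefficient. Every polynomial in the middle third of the order by this coefficient can be given its own partner on either side, and so it can be moved onto a grid. Repeating this, one coefficient after another, leaves only a few distinct polynomials.

Several ideas here are borrowed. Snapping to a grid and paying for the movement is standard for coresets \cite{HM04}, as is induction on the dimension \cite{EV05,FFS06}. Charging elements of middle rank to more extreme ones appears in the one-dimensional construction of \cite{Har07}. Disposing of a constant fraction of the input per round is prune and search \cite{Meg84}. Our solver for the small instance is a variant of the level-set method of \cite{HK05,Har07}. What is new, as far as we know, is the rounding of each polynomial toward its own partner.

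\paragraph{Comment on running time.}
The constant in the $O(n)$ term does not depend on $\eps$. We use a real RAM with the floor function and with exact roots of polynomials of constant degree. The former is used to round to a grid, and the latter to compute an arrangement. The original algorithm also performs both tasks, the first one inside \cite{HW04}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} defines the problem and states the two classical tools we use. Section~\ref{sec:one} shows how to round one coefficient, and Section~\ref{sec:reduction} iterates this to get the reduction. Section~\ref{sec:slow} solves the small instance. The main theorem and its applications are in Section~\ref{sec:main}, followed by closing remarks in Section~\ref{sec:conclusions}.

\section{Preliminaries}
\label{sec:prelim}

We use two results without proof. The first is that the $h$ smallest of $m$ numbers can be found deterministically in $O(m)$ time \cite{BFP73}. The second is cylindrical algebraic decomposition, which is needed only for the small instance.

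\begin{theorem}[{\cite{Col75}; see \cite[Chapter 11]{BPR06}}]
\label{thm:cad}
Given $K$ real polynomials of constant degree in a constant number $k$ of variables, one can partition $\R^k$, deterministically and in $\poly(K)$ time, into $\poly(K)$ cells on each of which every polynomial has constant sign. For each cell, the algorithm provides a sample point and the projection of the cell to the first axis, which is a point or an open interval.
\end{theorem}

\subsection{Problem Statement}
\label{sec:problem}

\subsubsection{The Circle Fitting Case}

The distance from a point $a_i\in\R^2$ to the circle with center $y$ and radius $r$ is $|\sqrt{p_i(y)}-r|$, where
\[
  p_i(y)=\|y\|^2-2\langle a_i,y\rangle+\|a_i\|^2 .
\]
Equivalently, it is the vertical distance from the point $(y,r)\in\R^3$ to the graph of $\sqrt{p_i}$. Only three coefficients of $p_i$ depend on $i$.

\subsubsection{The General Problem}

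As in \cite{Har07}, the input consists of $n$ surfaces in $\R^d$, for a constant $d$. They are the graphs of $\sqrt{p_1},\ldots,\sqrt{p_n}$, where $P=(p_1,\ldots,p_n)$ is a sequence of non-negative polynomials of constant degree on $\R^{d-1}$. Repetitions are allowed, and equal polynomials count as different members of $P$. The feasible shapes form a non-empty semi-algebraic set $\Dom\subseteq\R^d$ of constant complexity, for example all of $\R^d$.

Fix $s\in\{1,2\}$. For $x=(y,r)\in\R^{d-1}\times\R$, define the \emph{residual vector}, the \emph{price}, and the optimum by
\[
  \rho_P(x)=\Bigl(\sqrt{p_i(y)}-r\Bigr)_{i=1}^n,\qquad
  F_P(x)=\|\rho_P(x)\|_s,\qquad
  \opt(P)=\inf_{x\in\Dom}F_P(x).
\]
For $s=1$, the price is the sum of the vertical distances from $x$ to the surfaces. For $s=2$, its square is the sum of the squared vertical distances.

In \cite{Har07} the optimum is taken to be a minimum. We assume only that \emph{$\opt(P)$ is positive or attained}, since otherwise no point approximates it within any factor.

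Let $D=O(1)$ be the number of monomials whose coefficient is not the same in all the input polynomials. We number them $1,\ldots,D$, and write $p[j]$ for the coefficient of the $j$th one in $p$.

\section{Rounding in One Dimension}
\label{sec:one}

We modify the input by just one kind of operation.

\begin{defn}
Let $0<\delta\le1$. A \emph{$\delta$-nudge} of $P$ chooses disjoint pairs $(p,q)$ of members of $P$, and in each pair replaces $p$ by $(1-\theta)p+\theta q$. Here $\theta\in[0,\delta^2]$ may depend on the pair.
\end{defn}

A nudge keeps the polynomials non-negative, and it preserves every coefficient on which $p$ and $q$ agree.

\begin{lemma}
\label{lem:nudge}
If $P'$ results from a $\delta$-nudge of $P$, then $|F_{P'}(x)-F_P(x)|\le2\delta F_P(x)$ for all $x\in\R^d$.
\end{lemma}

\begin{proof}
Fix $x=(y,r)$ and a pair $(p,q)$, and let $a=\sqrt{p(y)}$ and $b=\sqrt{q(y)}$. The planar vectors
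\[
  \bigl(\sqrt{1-\theta}\,a,\ \sqrt\theta\,b\bigr)
  \qquad\text{and}\qquad
  \bigl(\sqrt{1-\theta}\,a,\ \sqrt\theta\,a\bigr)
\]
have lengths $\sqrt{(1-\theta)p(y)+\theta q(y)}$ and $\sqrt{p(y)}$, respectively. By the triangle inequality, the residual of $p$ changes by at most the distance between these vectors, which is
\[
  \sqrt\theta\,|a-b|\ \le\ \delta|a-r|+\delta|b-r| .
\]
The pairs are disjoint. Hence the numbers $a-r$, over all pairs, form a subvector of $\rho_P(x)$, and so do the numbers $b-r$. It follows that $\|\rho_{P'}(x)-\rho_P(x)\|_s\le2\delta\|\rho_P(x)\|_s$, which implies the claim.
\end{proof}

A single nudge can round one coefficient in a third of the polynomials.

\begin{lemma}
\label{lem:round}
Let $G$ be a sequence of $m\ge3$ polynomials, let $j\in\{1,\ldots,D\}$, and let $N=\lceil2/\delta^2\rceil$. In $O(m+N)$ time, one can apply a $\delta$-nudge to $G$ and place $\lfloor m/3\rfloor$ of its members into at most $N+1$ buckets, so that the members of each bucket agree on their $j$th coefficient.
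\end{lemma}

\begin{proof}
Let $h=\lfloor m/3\rfloor$. Using selection, with ties broken by index, find the set $L$ of the $h$ members with the smallest $j$th coefficient, the set $M$ of the next $h$, and the set $R$ of the $h$ after those. Split these members arbitrarily into $h$ disjoint triples $(p^-,p,p^+)\in L\times M\times R$. Let $[\alpha,\beta]$ be the smallest interval containing the $j$th coefficients of $M$. Every triple satisfies
\[
  p^-[j]\le\alpha\le p[j]\le\beta\le p^+[j].
\]

If $\alpha=\beta$, then $M$ is a single bucket. Otherwise, consider the grid of $N+1$ equally spaced values from $\alpha$ to $\beta$. For each triple, if $p[j]\le(\alpha+\beta)/2$, round $p[j]$ up to a grid value $g$ and let $q=p^+$. If not, round it down to a grid value $g$ and let $q=p^-$. In both cases $g$ lies between $p[j]$ and $q[j]$, so
\[
  0\ \le\ \theta:=\frac{g-p[j]}{q[j]-p[j]}
  \ \le\ \frac{(\beta-\alpha)/N}{(\beta-\alpha)/2}\ \le\ \delta^2 .
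\]
Replace $p$ by $(1-\theta)p+\theta q$, whose $j$th coefficient is $g$, and put it in the bucket of $g$. The buckets are kept in an array, so each triple takes constant time.
\end{proof}

\section{The Reduction}
\label{sec:reduction}

We now round all the coefficients. Assume that $n\ge3$ and $D\ge1$, as otherwise there are at most two distinct polynomials to begin with. For $0<\eps\le1$, set
\[
  T=\lceil\log_{5/4}n\rceil,\qquad
  \delta=\frac{\eps}{4DT},\qquad
  N=\lceil2/\delta^2\rceil .
\]

\paragraph{The construction.}
We maintain a partition of the polynomials into \emph{groups}, starting with a single group, and run phases $j=1,\ldots,D$. At the start of phase $j$, all polynomials are \emph{active}.

The phase has $T$ rounds. In a round, for every group with at least three active members, we apply Lemma~\ref{lem:round} to those members and the $j$th coefficient. Polynomials placed in buckets become inactive for the rest of the phase. When the phase ends, each of its non-empty buckets becomes a new group, and each polynomial that is still active becomes a group by itself.

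Let $Q$ be the sequence of $n$ polynomials after the last phase.

\begin{theorem}
\label{thm:reduction}
The sequence $Q$ consists of copies of $O(\eps^{-2D}\log^{3D}n)$ non-negative polynomials of constant degree. These polynomials and their multiplicities are computed deterministically in $O(n+\eps^{-2D}\log^{3D}n)$ time. For every $x\in\R^d$,
\[
  (1-\eps)F_P(x)\le F_Q(x)\le(1+\eps)F_P(x).
\]
\end{theorem}

\begin{proof}
By induction, after phase $j$ the members of each group agree on coefficients $1,\ldots,j$. Indeed, the phase only pairs members of the same group, so it preserves coefficients $1,\ldots,j-1$, and the members of a bucket agree on coefficient $j$. Thus every final group consists of copies of one polynomial.

Since $\lfloor m/3\rfloor\ge m/5$ for $m\ge3$, each use of Lemma~\ref{lem:round} deactivates at least a fifth of the active members of a group. After $T$ rounds, at most two remain. A phase therefore splits a group into at most
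\[
  B=T(N+1)+2=O(\eps^{-2}\log^3n)
\]
groups, and there are at most $B^D$ groups in the end. The time a phase spends on a group of size $m$ is $\sum_{t=0}^{T-1}O\bigl((4/5)^tm+N\bigr)=O(m+B)$. Hence phase $j$ takes $O(n+B^j)$ time.

Finally, the groups are disjoint, so an entire round is one $\delta$-nudge of the whole sequence. There are $DT$ rounds. By Lemma~\ref{lem:nudge}, together they multiply the price of $x$ by at least $(1-2\delta)^{DT}\ge1-\eps/2$, and by at most $(1+2\delta)^{DT}\le\exp(\eps/2)\le1+\eps$.
\end{proof}

\section{A Slow Approximation Algorithm}
\label{sec:slow}

Let $Q$ be given as polynomials $q_1,\ldots,q_m$ with positive integer multiplicities $w_1,\ldots,w_m$ that sum to $n$. Write $\|z\|=(\sum_iw_i|z_i|^s)^{1/s}$ for $z\in\R^m$. Then $F_Q(y,r)$ is the norm of the vector with entries $\sqrt{q_i(y)}-r$.

As in \cite{HK05,Har07}, we round the distances to a few values and search the resulting arrangement. To avoid having to estimate the scale of these values, we make it an extra variable $t$. Let $\Lambda$ consist of the numbers $1,(1+\eps)^{-1},(1+\eps)^{-2},\ldots$, down to the first one that is at most $\eps/n$. Thus $|\Lambda|=O(\eps^{-1}\log(2n/\eps))$. Call a pair $(t,x)$, with $t\ge0$ and $x=(y,r)\in\Dom$, \emph{good} if there is a vector $\lambda\in\Lambda^m$ such that
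\[
  \|\lambda\|\le1+2\eps
  \qquad\text{and}\qquad
  \bigl|\sqrt{q_i(y)}-r\bigr|\le\lambda_it\quad\text{for all }i.
\]
This is easy to test, by taking each $\lambda_i$ as small as possible.

\begin{lemma}
\label{lem:good}
Let $x\in\Dom$. {\rm(i)} If $(t,x)$ is good, then $F_Q(x)\le(1+2\eps)t$. {\rm(ii)} If $F_Q(x)\le t$, then $(t,x)$ is good.
\end{lemma}

\begin{proof}
For (i), we have $F_Q(x)\le\|\lambda\|t$. For (ii), write $|\sqrt{q_i(y)}-r|=z_it$, taking $z=0$ if $t=0$. Then $\|z\|\le1$, and so $z_i\in[0,1]$. Round $z_i$ up to the nearest $\lambda_i\in\Lambda$, so that $\lambda_i\le(1+\eps)z_i+\eps/n$. The all-ones vector has norm at most $n$, and therefore $\|\lambda\|\le(1+\eps)+\eps$.
\end{proof}

\begin{theorem}
\label{thm:slow}
Let $0<\eps\le1$, and suppose that $\opt(Q)$ is positive or attained. A point $x\in\Dom$ with $F_Q(x)\le(1+5\eps)\opt(Q)$ can be computed deterministically in $\poly(m,\log n,1/\eps)$ time.
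\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cad}, in the $d+1$ variables $(t,y,r)$, to the polynomials defining $\Dom$ together with the $O(m|\Lambda|)$ polynomials
\[
  t,\qquad r\pm\ell t,\qquad q_i(y)-(r\pm\ell t)^2
  \qquad(\ell\in\Lambda,\ 1\le i\le m).
\]
For real numbers $q\ge0$ and $u$, the signs of $u$ and $q-u^2$ determine the sign of $\sqrt q-u$. So each condition $r-\ell t\le\sqrt{q_i(y)}\le r+\ell t$ holds either everywhere or nowhere in a cell. The good pairs thus form a union of cells, which we identify by testing the sample points. From the projections of these cells we read off
\[
  \tau=\inf\{t:(t,x)\text{ is good for some }x\}.
\]
By Lemma~\ref{lem:good}(ii), $\tau\le\opt(Q)$.

There is a good pair with $t\le(1+\eps)\tau$. This is clear if $\tau>0$. If $\tau=0$, then $\opt(Q)=0$ by Lemma~\ref{lem:good}(i), so the optimum is attained at some $x$, and $(0,x)$ is good. To find such a pair, add the polynomial $t-(1+\eps)\tau$, recompute the decomposition, and test the sample points again. By Lemma~\ref{lem:good}(i), the pair found satisfies
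\[
  F_Q(x)\le(1+2\eps)(1+\eps)\tau\le(1+5\eps)\opt(Q).\qedhere
\]
\end{proof}

\section{The Main Result and Some Applications}
\label{sec:main}

The two stages together give \cite[Theorem 6.1]{Har07}, now without randomization.

\begin{theorem}
\label{thm:main}
Let $n$ surfaces in $\R^d$ and a domain $\Dom$ be given as in Section~\ref{sec:problem}, and let $0<\eps\le1$. A deterministic algorithm finds, in $O(n+\poly(\log n,1/\eps))$ time, a point of $\Dom$ whose sum of vertical distances to the surfaces is at most $1+\eps$ times the optimum. The same holds for the sum of squared vertical distances.
\end{theorem}

\begin{proof}
Let $\eta=\eps/32$, and compute $Q$ by Theorem~\ref{thm:reduction} with parameter $\eta$. The functions $F_P$ and $F_Q$ are within constant factors of each other, so $\opt(Q)$ is also positive or attained. Apply Theorem~\ref{thm:slow} to $Q$ with parameter $\eta$. This takes $\poly(\log n,1/\eps)$ time and returns a point $x\in\Dom$ with
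\[
  F_P(x)\le\frac{F_Q(x)}{1-\eta}
  \le\frac{(1+5\eta)(1+\eta)}{1-\eta}\,\opt(P)
  \le\exp(8\eta)\,\opt(P).
\]
Even the square of this factor is only $\exp(\eps/2)\le1+\eps$. Taking $s=1$ and $s=2$ gives the two claims.
\end{proof}

\subsection{Applications}

All the applications in \cite{Har07} now have deterministic $(1+\eps)$-approximation algorithms with running time $O(n+\poly(\log n,1/\eps))$, for distances and for squared distances. We recall their encodings. Below, $k$ is a constant and $a_1,\ldots,a_n\in\R^k$ are the input points.

\paragraph{Circles and spheres.}
Take $p_i(y)=\|y-a_i\|_2^2$ and the domain $r\ge0$. Here $D\le k+1$. For circles, the reduced instance has $O(\eps^{-6}\log^9n)$ weighted surfaces.

\paragraph{Cylinders.}
Describe the axis by a point $c$ and a direction $v$. Take $p_i(c,v)=\|a_i-c-\langle a_i-c,v\rangle v\|_2^2$ and the domain $\|v\|_2=1$, $r\ge0$.

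\paragraph{The $1$-median of partial data.}
Given $n$ flats in $\R^k$, let $p_i(y)$ be the squared distance from $y$ to the $i$th flat, and take the domain $r=0$.

\section{Conclusions}
\label{sec:conclusions}

The reduction needs only two facts: a nudge approximately preserves every price, and a nudge can round a coefficient in a third of the polynomials. The construction does not depend on $s$, and the proof of Lemma~\ref{lem:nudge} is valid for every $1\le s\le\infty$. Hence a single reduced instance serves all these norms.

Two limitations remain. The reduced instance consists of convex combinations of the input polynomials, so it is not a subset of the input. Also, as in \cite{Har07}, the polynomial in the running time has a large degree. It would be interesting to find an equally simple algorithm whose second stage is fast enough for practical use.

\end{document}
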